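\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\dd}{\mathrm d}
\newcommand{\ddc}{\ii\partial\bar\partial}
\newcommand{\Om}{\Omega}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\Res}{Res}

\title[The Liu--Zhu threefold]{A maximum principle proof of the Liu--Zhu theorem on noncompactifiable K\"ahler threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
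Liu and Zhu disproved Yau's compactification conjecture by finding a complete K\"ahler metric with a prescribed volume form and positive Ricci curvature on an affine threefold. We give a short proof of their theorem. The metric is a limit of solutions of Dirichlet problems, and the necessary estimates come from the maximum principle. The proof needs no asymptotic model, no gluing, and no noncompact existence theorem.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

By Kodaira's embedding theorem, a compact K\"ahler manifold with positive Ricci curvature is projective. S.-T.~Yau asked for a noncompact counterpart (see \cite{Yau}, Problem~71).

\begin{conjecture}[Yau]\label{conj:yau}
A complete K\"ahler manifold of positive Ricci curvature can be realized as the complement of a closed analytic subset in a compact K\"ahler manifold.
\end{conjecture}

N.~Mok confirmed this when the volume growth is maximal, the curvature decays quadratically, and the top power of the Ricci form is integrable \cite{Mok}. G.~Liu removed the last assumption \cite{Liu}. The top Yang--Yau conjecture predicted that this integrability is automatic (cf.~\cite{Yang}). V.~Datar, V.~P.~Pingali, and H.~Seshadri established it for positive sectional curvature \cite{DPS}.

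G.~Liu and B.~Zhu recently showed that both conjectures are false \cite{LZ}. Their starting point is the hypersurface
\[
 X=\{(u,z)\in\C^*\times\C^3: Q(z)=P(u)\},\qquad
 Q=z_1^2+z_2^2+z_3^2,\quad P=u+u^{-1},
\]
together with the holomorphic three-form
\[
 \Om=\Res_{Q-P=0}\frac{\dd\log u\wedge\dd z_1\wedge\dd z_2\wedge\dd z_3}{Q-P}.
\]
The purpose of this paper is to reprove their main theorem.

\begin{theorem}[\cite{LZ}, Theorem~1.4]\label{thm:main}
The manifold \(X\) carries a smooth complete K\"ahler form \(\omega\) with
\begin{equation}\label{eq:nu}
 \omega^3=\nu:=\frac{6(\ii)^9\Om\wedge\bar\Om}{\sqrt S},\qquad
 S=(1+|z|^2)^2+|u-u^{-1}|^2.
\end{equation}
The Ricci form of \(\omega\) is \(\rho_\omega=\frac12\ddc\log S>0\). The group \(\pi_1(X)\) maps onto \(\Z\), and \(b_1(X)\ge1\).
\end{theorem}

The counterexample is a covering space of \(X\).

\begin{corollary}[\cite{LZ}, Corollary~1.5]\label{cor:cover}
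Let \(M=\{(Z,w)\in\C^3\times\C:Q(Z)=\sin w\}\). The map \(\pi(Z,w)=(-\ii e^{\ii w},\sqrt2Z)\) makes \(M\) a connected infinite cyclic cover of \(X\). The form \(\omega_M=\pi^*\omega\) is complete, its Ricci form is positive, and
\[
 \dim_\QQ H_3(M;\QQ)=\infty,\qquad \int_M\rho_{\omega_M}^3=\infty.
\]
No compact complex manifold contains \(M\) as the complement of a closed analytic subset.
\end{corollary}

The proof in \cite{LZ} follows the method of Tian--Yau \cite{TY} and Hein \cite{Hein}. It builds an outer potential, related to the generalized Calabi ansatz of Collins--Li \cite{CL}, and a corrected inner potential. These are glued with a volume error that decays faster than quadratically. Hein's theorem applies once a quasi-atlas, volume bounds for balls, and annular connectivity have been verified. Our argument uses none of these steps. It quotes two standard facts about the complex Monge--Amp\`ere equation: solvability of the Dirichlet problem and the interior Evans--Krylov estimate. It does not give the comparison of \(\omega\) with a model metric, which \cite{LZ} obtains in the course of the proof.

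The threefold, the form \(\nu\), Lemma~\ref{lem:geometry}, and all of the topology are due to Liu and Zhu. They also use the rotational symmetry of the quadric fibres, as did Stenzel \cite{Stenzel}. Our tools are classical. For the partial Legendre transform see \cite{Kiselman,GP}. Gradient estimates under a lower Ricci bound go back to Cheng--Yau \cite{CY}, and were applied to Monge--Amp\`ere potentials in \cite{FGS,GS}. J.~Liu recently obtained complete Ricci-flat metrics of Euclidean volume growth as limits of solutions on expanding domains, using different estimates \cite{JLiu}.

\medskip
\noindent\textbf{Proof strategy.}
Section~\ref{sec:reduction} shows that a sequence of solutions of \((\ddc\varphi)^3=\nu\) on larger and larger domains has a complete limit under two conditions. Condition~A is a two-sided bound for the potentials, and Condition~B is a weak bound for their gradients on the boundary. In Section~\ref{sec:dirichlet} we solve Dirichlet problems and write the equation in a radial variable \(\lambda\) on the fibres of \((u,z)\mapsto u\). The key step is in Section~\ref{sec:estimates}. Instead of comparing \(\varphi\) with an accurate approximate solution, we estimate the slope \(\mu=\varphi_\lambda\). As a function of \((u,\mu)\), the variable \(\lambda\) solves a quasilinear equation with an explicit supersolution. The resulting slope bound gives both conditions. Section~\ref{sec:topology} recalls how the corollary follows.

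\medskip
\noindent\textbf{Notation.}
We put
\[
 u=e^\zeta,\quad \zeta=x+\ii\theta,\quad v=u-u^{-1},\quad t=|z|^2,\quad \tau=t+2\cosh x .
\]
The symbols \(\nabla\) and \(\Delta\) denote the flat gradient and Laplacian in \((x,\theta)\). For a K\"ahler form \(\ii g_{j\bar k}\dd w_j\wedge\dd\bar w_k\) we write \(\Box=g^{j\bar k}\partial_j\partial_{\bar k}\). The norm \(|\partial\varphi|\) of a strictly plurisubharmonic function is always taken with respect to \(\ddc\varphi\). Positive constants \(c,C\) may vary between occurrences, but never depend on the size of the domain.

\section{Reduction to a completeness criterion}\label{sec:reduction}

On \(X\) we have \(t\ge|P|\) and
\begin{equation}\label{eq:basic}
 e^{|x|}-1\le|P|,|v|\le2\cosh x,\qquad S>|P|^2+|v|^2=4\cosh2x .
\end{equation}
The function \(\tau\ge2\) is proper and strictly plurisubharmonic.

\begin{lemma}\label{lem:geometry}
The hypersurface \(X\) is smooth and connected, \(\Om\) has no zeros, and \(\pi_1(X)\) maps onto \(\pi_1(\C^*)\). Any K\"ahler form with volume form \(\nu\) has Ricci form \(\frac12\ddc\log S>0\).
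\end{lemma}
\begin{proof}
By \eqref{eq:basic}, \(z\) and \(v\) have no common zero on \(X\). So \(\dd(Q-P)=2\sum z_j\dd z_j-v\,\dd\zeta\) does not vanish there, which gives the claims on smoothness and on \(\Om\). The projection to \(\C^*\) has connected fibres and the section
\[
 z=\Bigl(\frac{P+1}2,\frac{P-1}{2\ii},0\Bigr).
\]
This gives the topological claims. The formula for the Ricci form holds because \(\Om\) is holomorphic. Finally,
\[
 S=1+2\sum_j|z_j|^2+\sum_{j,k}|z_jz_k|^2+|v|^2,
\]
and \((z,v)\) embeds \(X\) in \(\C^4\), since \(2u=Q+v\). Thus \(\ddc\log S\) is the pullback of a Fubini--Study form by an immersion.
\end{proof}

We shall use the interior estimate of Evans--Krylov type in the following form (see \cite{Wang}, combined with Schauder theory). Suppose that \(\varphi\) is smooth and plurisubharmonic on a ball in \(\C^3\), and that \(\det(\varphi_{j\bar k})\) is a fixed smooth positive function. Then bounds for \(|\varphi|\) and \(\sum\varphi_{j\bar j}\) imply bounds for all derivatives of \(\varphi\) on a smaller ball.

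\begin{proposition}\label{prop:criterion}
Let \(U_j\Subset X\) be an increasing sequence of open sets with union \(X\). Let \(\varphi_j\) be smooth and strictly plurisubharmonic near \(\bar U_j\), with \((\ddc\varphi_j)^3=\nu\). Assume the following.
\begin{enumerate}
\item[\textup{(A)}] There are continuous functions \(\psi_\pm\ge1\) on \(X\), with \(\psi_-\) proper, such that \(\psi_-\le\varphi_j\le\psi_+\) on \(\bar U_j\).
\item[\textup{(B)}] There are positive numbers \(\eta_j\to0\) such that \(|\partial\varphi_j|^2\le e^{\eta_j\varphi_j}\) on \(\partial U_j\).
\end{enumerate}
Then a subsequence converges smoothly on compact sets to a function \(\varphi\), and \(\omega=\ddc\varphi\) is a complete K\"ahler form with \(\omega^3=\nu\).
\end{proposition}
\begin{proof}
We drop the index \(j\), work with the metric \(\ddc\varphi\), and put \(E=|\partial\varphi|^2\). In a unitary frame, \(\varphi_{i\bar k}=\delta_{ik}\) and \(\Box\varphi=3\). The Ricci curvature is positive, so Bochner's formula gives
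\begin{equation}\label{eq:bochner}
 E_k=\sum_i\varphi_{ik}\varphi_{\bar i}+\varphi_k,\qquad
 \Box E\ge\sum_{i,k}|\varphi_{ik}|^2,
\end{equation}
where subscripts denote covariant derivatives. We claim that
\begin{equation}\label{eq:gradient}
 E\le5\varphi e^{\eta\varphi}\qquad\text{on }\bar U.
\end{equation}
Let \(h(s)=\log s+\eta s\), and consider a maximum point of \(Ee^{-h(\varphi)}\). If it lies on \(\partial U\), Condition~B gives the claim. At an interior maximum, \(E>0\) and \(E_k=Eh'\varphi_k\). By \eqref{eq:bochner} and Cauchy--Schwarz, \(\Box E\ge(Eh'-1)^2\) there. Hence
\[
 0\ge\Box\bigl(\log E-h(\varphi)\bigr)
 \ge\frac{(Eh'-1)^2}{E}-E(h')^2-3h'-Eh''
 \ge\frac E{\varphi^2}-5h'.
\]
Thus \(E\le5\varphi(1+\eta\varphi)\le5\varphi e^{\eta\varphi}\) at the maximum point, which proves \eqref{eq:gradient}.

\smallskip
Next we bound the metric on a compact set \(K\). Let \(A=1+\max_K\psi_+\). For large \(j\), the compact set \(K'=\{\psi_-\le A\}\) lies in \(U\), and it contains \(\{\varphi\le A\}\). Put \(\chi=A-\varphi\). If \(y\) is one of the holomorphic functions \(u,z_1,z_2,z_3\), Bochner's formula gives \(\Box|\partial y|^2\ge N^2\), where \(N^2=\sum|y_{ik}|^2\). On \(\{\chi>0\}\) we obtain
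\begin{align*}
 \Box\bigl(\chi^2|\partial y|^2\bigr)
 &\ge\chi^2N^2-4\chi\sqrt E\,N|\partial y|+(2E-6\chi)|\partial y|^2\\
 &\ge-(2E+6\chi)|\partial y|^2\ge-C_K|\partial y|^2,
\end{align*}
by \eqref{eq:gradient}. Since \(\Box|y|^2=|\partial y|^2\), the function \(\chi^2|\partial y|^2+C_K|y|^2\) is subharmonic there. It is therefore at most \(C_K\max_{K'}|y|^2\). On \(K\) we have \(\chi\ge1\), so \(|\partial y|\) is bounded on \(K\) independently of \(j\). This bounds \(\ddc\varphi_j\) from below by a multiple of the Euclidean metric. The equation \((\ddc\varphi_j)^3=\nu\) then bounds it from above.

\smallskip
The interior estimate now yields a subsequence converging smoothly to a strictly plurisubharmonic solution \(\varphi\ge\psi_-\). In the limit, \eqref{eq:gradient} becomes \(|\partial\varphi|^2\le5\varphi\). So \(\sqrt\varphi\) is a proper Lipschitz function for \(\ddc\varphi\), and this metric is complete.
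\end{proof}

\section{Construction of the approximating metrics}\label{sec:dirichlet}

\subsection{The Dirichlet problem}

Guan and Li proved the following extension of the theorem of Caffarelli--Kohn--Nirenberg--Spruck \cite{CKNS} (see \cite{GL}, Theorem~1.1). Let \(\bar D\) be a compact complex \(n\)-manifold with smooth boundary, \(n\ge2\), and let \(\nu\) be a smooth positive volume form on it. Suppose that some strictly plurisubharmonic \(\underline\varphi\in C^\infty(\bar D)\) vanishes on \(\partial D\) and satisfies \((\ddc\underline\varphi)^n\ge\nu\). Then there is a strictly plurisubharmonic \(\varphi\in C^\infty(\bar D)\) with \((\ddc\varphi)^n=\nu\) and \(\varphi|_{\partial D}=0\). By the comparison principle, \(\varphi\) is unique and \(\underline\varphi\le\varphi\le0\).

From now on, \(L\) is large, \(e^L\) is a regular value of \(\tau\), and \(D_L=\{\tau<e^L\}\).

\begin{lemma}\label{lem:dirichlet}
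We have \((\ddc\tau)^3>\nu\). The equation \((\ddc\varphi_L)^3=\nu\) has a unique strictly plurisubharmonic solution \(\varphi_L\in C^\infty(\bar D_L)\) vanishing on \(\partial D_L\), and
\begin{equation}\label{eq:crude}
 -e^L\le\varphi_L\le0,\qquad |\partial\varphi_L|^2\le2e^{4L}\qquad\text{on }\bar D_L.
\end{equation}
\end{lemma}
\begin{proof}
In the ambient coordinates \((\zeta,z)\), the complex Hessian of \(\tau\) is diagonal with entries \(\frac12\cosh x,1,1,1\). Where \(z_3\ne0\), we have \(\Om=\pm\dd\zeta\wedge\dd z_1\wedge\dd z_2/(2z_3)\) and \(2z_3\dd z_3=v\,\dd\zeta-2z_1\dd z_1-2z_2\dd z_2\) on \(X\). Taking the determinant in \((\zeta,z_1,z_2)\) gives
\[
 (\ddc\tau)^3=(2t\cosh x+|v|^2)\sqrt S\,\nu .
\]
By \eqref{eq:basic}, \(4\le2t\cosh x+|v|^2\le\tau^2\) and \(2\le\sqrt S\le2\tau\). Restriction to \(X\) does not increase the norm of a covector, so
\begin{equation}\label{eq:tau}
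 \nu<(\ddc\tau)^3\le2\tau^3\nu,\qquad
 |\partial\tau|^2\le t+\frac{2\sinh^2x}{\cosh x}\le\tau .
\end{equation}
Thus \(\varphi=\varphi_L\) exists and \(\tau-e^L\le\varphi\le0\).

Near the boundary we can write \(\varphi=k(\tau-e^L)\) with \(k\) smooth and \(0\le k\le1\). On \(\partial D_L\) this gives
\begin{align*}
 |\partial\varphi|^2\nu
 &=3\ii\partial\varphi\wedge\bar\partial\varphi\wedge(\ddc\varphi)^2\\
 &=3k^4\ii\partial\tau\wedge\bar\partial\tau\wedge(\ddc\tau)^2
 =k^4|\partial\tau|^2(\ddc\tau)^3\le2e^{4L}\nu .
\end{align*}
The bound extends to \(\bar D_L\) because \(|\partial\varphi|^2\) is subharmonic by \eqref{eq:bochner}.
\end{proof}

\subsection{The equation in radial coordinates}

The action of \(O(3)\) on \(z\), and the maps \((u,z)\mapsto(u^{-1},z)\) and \((u,z)\mapsto(-u,\ii z)\), preserve \(\tau\) and \(\nu\). By uniqueness they preserve \(\varphi_L\). The numbers \(Q(z)\) and \(t\) determine the Gram matrix of \(\operatorname{Re}z\) and \(\operatorname{Im}z\), and hence the \(O(3)\)-orbit of \(z\). So \(\varphi_L\) depends only on \((u,t)\).

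For \((u,\lambda)\in\C^*\times\R\), let \(p(u,\lambda)=(u,z)\in X\) be given by
\[
 z_1-\ii z_2=e^{\lambda/2},\qquad z_1+\ii z_2=Pe^{-\lambda/2},\qquad z_3=0 .
\]
We regard \(t,\tau,S\) as functions of \((u,\lambda)\). In particular,
\[
 t=\tfrac12\bigl(e^\lambda+|P|^2e^{-\lambda}\bigr),\qquad t_{\lambda\lambda}=t .
\]
We put \(f=\varphi_L\circ p\) and
\[
 \cD=\{(u,\lambda):e^\lambda\ge|P(u)|,\ \tau\le e^L\},\qquad W=\frac{t_\lambda}{\sqrt S}.
\]
Every orbit in \(\bar D_L\) with \(z\ne0\) meets \(p(\cD)\). The function \(f\) is invariant under \(u\mapsto-u\) and \(u\mapsto u^{-1}\). It is subharmonic in \(u\), since \(p\) is holomorphic in \(u\).

Where \(e^\lambda\ge|P|\), the function \(t\) increases with \(\lambda\), and \eqref{eq:basic} gives
\begin{equation}\label{eq:compare}
 \tfrac12e^\lambda\le t\le e^\lambda,\qquad
 e^{|x|}\le e^\lambda+1,\qquad
 \tfrac12e^\lambda\le\tau\le2e^\lambda+2 .
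\end{equation}
The condition \(e^\lambda>|P|\) holds whenever \(\lambda\ge|x|+1\). In that region, each of \(t\), \(t_\lambda\), \(1+t\), and \(\sqrt S\) equals \(\frac12e^\lambda(1+O(e^{|x|-\lambda}))\), and \(\sqrt S\ge\frac12e^\lambda\). Since \(W_\lambda=tS^{-1/2}-t_\lambda^2(1+t)S^{-3/2}\), it follows that
\begin{equation}\label{eq:W}
 |W-1|+|W_\lambda|\le Ce^{|x|-\lambda}\qquad(\lambda\ge|x|+1).
\end{equation}

\begin{lemma}\label{lem:radial}
At the points of \(\cD\) with \(e^\lambda>|P|\), the functions \(f_\lambda\), \(f_{\lambda\lambda}\), and \(\Delta f\) are positive, and
\begin{equation}\label{eq:radial}
 f_\lambda\bigl(f_{\lambda\lambda}\Delta f-|\nabla f_\lambda|^2\bigr)=W .
\end{equation}
For fixed \(u\), we have \(f_\lambda\to0\) as \(\lambda\downarrow\log|P(u)|\).
\end{lemma}
\begin{proof}
We use the holomorphic coordinates \((\zeta,\beta,z_3)\) defined by
\[
 z_1-\ii z_2=e^\beta,\qquad z_1+\ii z_2=(P-z_3^2)e^{-\beta}.
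\]
In these coordinates \(\Om=\pm\dd\zeta\wedge\dd\beta\wedge\dd z_3/(2\ii)\), so the complex Hessian of \(\varphi_L\) has determinant \(1/(4\sqrt S)\). With \(\lambda=\beta+\bar\beta\),
\[
 |z|^2=t(u,\lambda)+|z_3|^2-e^{-\lambda}\operatorname{Re}(\bar Pz_3^2)+O(|z_3|^4).
\]
Where \(t_\lambda>0\), the potential is a smooth function of \((u,t)\) with \(t\)-derivative \(f_\lambda/t_\lambda\). Its complex Hessian along \(z_3=0\) is therefore
\[
 \begin{pmatrix}\frac14\Delta f&f_{\zeta\lambda}\\ f_{\bar\zeta\lambda}&f_{\lambda\lambda}\end{pmatrix}
 \oplus\Bigl(\frac{f_\lambda}{t_\lambda}\Bigr).
\]
This proves positivity and \eqref{eq:radial}. If \(P\ne0\), then \(t\) and hence \(f\) are even in \(\lambda-\log|P|\). If \(P=0\), then \(|\partial p/\partial\lambda|\to0\) as \(\lambda\to-\infty\). The last assertion follows in both cases.
\end{proof}

Since \(f_{\lambda\lambda}>0\), we may use \(\mu=f_\lambda>0\) as a variable in place of \(\lambda\). We define smooth functions \(\ell\) and \(G\) of \((u,\mu)\) by
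\[
 f_\lambda(u,\ell)=\mu,\qquad G=f(u,\ell)-\mu\ell .
\]
Then \(G_\mu=-\ell\), \(\nabla G=\nabla f\), \(\ell_\mu=1/f_{\lambda\lambda}\), and \(\nabla\ell=-\nabla f_\lambda/f_{\lambda\lambda}\). So \(\Delta G=\Delta f-|\nabla f_\lambda|^2/f_{\lambda\lambda}\), and \eqref{eq:radial} becomes
\begin{equation}\label{eq:G}
 \Delta G=W(u,\ell)\,\frac{\ell_\mu}\mu .
\end{equation}
Differentiating in \(\mu\) gives an equation for \(\ell\) alone:
\begin{equation}\label{eq:ell}
 \Delta\ell+W\Bigl(\frac{\ell_\mu}\mu\Bigr)_\mu+W_\lambda\frac{\ell_\mu^2}\mu=0 .
\end{equation}

\section{Potential estimates and passage to the limit}\label{sec:estimates}

\subsection{A lower bound for the slope}

\begin{lemma}\label{lem:slope}
There is a constant \(B\), independent of \(L\), such that
\begin{equation}\label{eq:slope}
 \lambda\le|x|+B+65f_\lambda^{3/2}\qquad\text{on }\cD .
\end{equation}
\end{lemma}
\begin{proof}
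By \eqref{eq:W}, we may take \(B\ge14\) so large that \(W\ge\frac12\) for \(\lambda\ge|x|+B/7\). It suffices to work on the compact set \(\cD'=\cD\cap\{\lambda\ge|x|+B\}\).

\smallskip
First let \((u_0,\lambda_0)\in\cD'\) satisfy \(\tau=e^L\), and put \(r=\lambda_0-|x_0|\ge B\). Define
\[
 q=\frac1{2r^{1/3}}\Bigl((x-x_0)^2+\Bigl(\lambda-\lambda_0+\frac r2\Bigr)^2-\frac{r^2}{16}\Bigr).
\]
On the solid torus \(\{q\le0\}\) we have \(\lambda-|x|\ge r/2-\sqrt2\,r/4>r/7\). By \eqref{eq:compare}, we also have \(\tau\le4e^{\lambda_0-r/4}<\frac12e^{\lambda_0}\le e^L\) there. So the solid torus lies in \(\cD\), and \(W\ge\frac12\) on it. At an interior maximum of \(f-q\) we would have
\[
 f_\lambda\le\tfrac14r^{2/3},\qquad f_{\lambda\lambda}\le r^{-1/3},\qquad \Delta f\le r^{-1/3},
\]
and then \(W\le\frac14\) by \eqref{eq:radial}. Thus the maximum is on the boundary, where \(f\le0=q\). It follows that \(f(u_0,\lambda_0-r/2)\le-r^{5/3}/32\). Since \(f(u_0,\lambda_0)=0\) and \(f\) is convex in \(\lambda\), we get \(f_\lambda(u_0,\lambda_0)\ge r^{2/3}/16\). In other words,
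\begin{equation}\label{eq:boundary}
 \lambda\le|x|+64f_\lambda^{3/2}\qquad\text{on }\cD'\cap\{\tau=e^L\}.
\end{equation}

\smallskip
Now we introduce the barrier
\[
 \Lambda(x,\mu)=B+\sqrt{x^2+\mu^3}+64\mu^{3/2}.
\]
Direct differentiation, using \(\sqrt{x^2+\mu^3}\ge\mu^{3/2}\), gives
\[
 \Lambda_{xx}\le\mu^{-3/2},\qquad
 0<\Lambda_\mu\le98\mu^{1/2},\qquad
 \Bigl(\frac{\Lambda_\mu}\mu\Bigr)_\mu\le\Bigl(\frac32-48\Bigr)\mu^{-3/2}.
\]
Suppose that \(\lambda-\Lambda(x,f_\lambda)\) has a positive maximum on \(\cD'\). This function is negative where \(\lambda=|x|+B\), and also where \(\tau=e^L\) by \eqref{eq:boundary}. The maximum is therefore interior, and it gives a local maximum of \(\ell-\Lambda\) in the variables \((u,\mu)\). At this point,
\[
 \ell_\mu=\Lambda_\mu,\qquad \ell_{\mu\mu}\le\Lambda_{\mu\mu},\qquad
 \Delta\ell\le\Lambda_{xx},\qquad \ell-|x|\ge B+64\mu^{3/2}.
\]
The last inequality and \eqref{eq:W} give \(W\ge\frac12\) and \(|W_\lambda|\le Ce^{-B}\mu^{-3/2}\), with \(C\) independent of \(B\). Substituting in \eqref{eq:ell}, we find
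\[
 0\le\bigl(1-23+Ce^{-B}\bigr)\mu^{-3/2}.
\]
This is false if \(B\) is large enough. Hence \(\lambda\le\Lambda(x,f_\lambda)\) on \(\cD'\), which implies \eqref{eq:slope}.
\end{proof}

\subsection{Growth of the potentials}

\begin{proposition}\label{prop:growth}
For each large \(L\) there is a number \(b_L\) such that
\begin{equation}\label{eq:growth}
 c(\log\tau)^{5/3}-C\le\varphi_L-b_L\le C(\log\tau)^2
 \qquad\text{on }\{\tau\le e^{L/5}\}.
\end{equation}
\end{proposition}
\begin{proof}
The idea is to average \(G\) in \(\mu\). This produces a function on the base that has bounded Laplacian and controls \(\varphi_L\) in both directions.

Let \(|x|\le3L/4\). By \eqref{eq:compare}, \(\cD\) contains all \((u,\lambda)\) with \(\log|P|<\lambda\le|x|+B+200\). By Lemmas~\ref{lem:radial} and~\ref{lem:slope}, \(f_\lambda\) increases along this interval from \(0\) to a value greater than \(2\). So \(\ell\) and \(G\) are defined for \(1\le\mu\le2\), and \(\ell\le|x|+C\) there. We set
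\[
 F(u)=\frac23\int_1^2\mu\,G(u,\mu)\,\dd\mu .
\]
The measure \(\frac23\mu\,\dd\mu\) on \([1,2]\) has mass one and mean \(\kappa=14/9\).

Let \(m(u)\) be the value of \(\varphi_L\) at the points over \(u\) with \(t=|P(u)|\). Then \(f(u,\lambda)\ge m(u)\), and convexity gives \(G=\min_\lambda(f-\mu\lambda)\). Consequently,
\begin{equation}\label{eq:sandwich}
 m(u)-\kappa|x|-C\le F(u)\le f(u,\lambda)-\kappa\lambda
 \qquad\text{for }(u,\lambda)\in\cD .
\end{equation}
Taking \(\lambda=|x|+1\) and using \eqref{eq:crude}, we see that \(|F|\le Ce^L\). Moreover, \eqref{eq:G}, \eqref{eq:basic}, and \eqref{eq:compare} give
\begin{equation}\label{eq:laplace}
 0\le\Delta F=\frac23\int_{\ell(u,1)}^{\ell(u,2)}\frac{t_\lambda}{\sqrt S}\,\dd\lambda
 \le e^{\ell(u,2)-|x|}\le C .
\end{equation}

\smallskip
We expand \(F=\sum_kF_k(x)e^{\ii k\theta}\). The symmetries of \(f\) show that only even \(k\) occur and that \(F_0\) is an even function. By \eqref{eq:laplace}, \(|F_k''-k^2F_k|\le C\). For \(|k|\ge2\), the maximum principle on \([-3L/4,3L/4]\) yields
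\[
 |F_k(x)|\le\frac C{k^2}+Ce^L\frac{\cosh kx}{\cosh(3kL/4)}.
\]
If \(|x|\le L/4\), the last term is at most \(Ce^{-(|k|-2)L/2}\). Summing over \(k\), we obtain \(|F-F_0|\le C\) for \(|x|\le L/4\).

We put \(b_L=F_0(0)\) and \(g(x)=F_0(x)-b_L+\kappa|x|\). Since \(F_0\) is even and \(0\le F_0''\le C\), the function \(g\) is even, increases with \(|x|\), and satisfies \(0\le g\le C(1+x^2)\). For \(|x|\le L/4\), the inequalities \eqref{eq:sandwich} now give
\begin{equation}\label{eq:twosided}
 m(u)-b_L\le g(x)+C,\qquad
 f(u,\lambda)-b_L\ge g(x)+\kappa(\lambda-|x|)-C .
\end{equation}

\smallskip
Fix \(0\le\lambda\le L/4-1\), and let \(u\) range over the compact set \(\{|P|\le e^\lambda\}\). By \eqref{eq:compare}, \((u,\lambda)\in\cD\) and \(|x|\le\lambda+1\). The function \(f(\cdot,\lambda)\) is subharmonic and equals \(m\) on the boundary of this set. Hence
\begin{equation}\label{eq:upper}
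 f(u,\lambda)-b_L\le g(\lambda+1)+C\le C(1+\lambda^2).
\end{equation}
For the same \((u,\lambda)\), we have
\begin{equation}\label{eq:lower}
 f(u,\lambda)-b_L\ge g(x)+c(\lambda-|x|-B)_+^{5/3}-C .
\end{equation}
Indeed, this follows from \eqref{eq:twosided} when \(\lambda\le|x|+B\). For larger \(\lambda\), we integrate the bound \(f_\lambda\ge c(\lambda-|x|-B)^{2/3}\) of Lemma~\ref{lem:slope}, starting at \(|x|+B\).

Comparing \eqref{eq:upper} and \eqref{eq:lower} at \(u=1\), \(\lambda\ge1\), we find that \(g(x)\ge c|x|^{5/3}-C\) for \(|x|\le L/4\). Inserting this in \eqref{eq:lower} gives
\[
 f(u,\lambda)-b_L\ge c\lambda^{5/3}-C .
\]

If \(4\le\tau\le e^{L/5}\), then \(0\le\lambda\le L/4-1\) and \(|\lambda-\log\tau|\le\log4\) by \eqref{eq:compare}. This proves \eqref{eq:growth} on that region. On \(\{\tau\le4\}\), the maximum of \(\varphi_L\) is attained on \(\{\tau=4\}\). So is the minimum of \(\varphi_L-\tau\), because \((\ddc\tau)^3>\nu\). Thus \(\varphi_L-b_L\) is uniformly bounded there.
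\end{proof}

\subsection{The complete solution}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Sard's theorem, there is an increasing sequence \(L_j\to\infty\) such that each \(e^{L_j}\) is a regular value of \(\tau\). With \(C\) as in \eqref{eq:growth}, let
\[
 U_j=\{\tau<e^{L_j/5}\},\qquad \varphi_j=\varphi_{L_j}-b_{L_j}+C+1 .
\]
Proposition~\ref{prop:growth} gives Condition~A, with \(\psi_-=1+c(\log\tau)^{5/3}\). On \(\partial U_j\) we have \(\varphi_j\ge cL_j^{5/3}\), while \(|\partial\varphi_j|^2\le2e^{4L_j}\) by \eqref{eq:crude}. So Condition~B holds with \(\eta_j=O(L_j^{-2/3})\). Proposition~\ref{prop:criterion} provides a smooth complete K\"ahler form with \(\omega^3=\nu\). Lemma~\ref{lem:geometry} gives its Ricci form and the surjection \(\pi_1(X)\to\Z\), and hence \(b_1(X)\ge1\).
\end{proof}

\section{The infinite cyclic cover}\label{sec:topology}

We include the argument of \cite{LZ}, Section~5, so that the disproof of Conjecture~\ref{conj:yau} is complete.

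\begin{proof}[Proof of Corollary~\ref{cor:cover}]
Since \(P(-\ii e^{\ii w})=2\sin w\), the map \(\pi\) is induced from the universal cover of \(\C^*\). Its total space is connected by Lemma~\ref{lem:geometry}. Completeness and positivity of the Ricci form pass to covers. There are infinitely many sheets and \(\int_X\rho_\omega^3>0\), so \(\int_M\rho_{\omega_M}^3=\infty\).

For \(k\in\Z\), the set
\[
 \Sigma_k=\bigl\{((\ii)^ky,w):y\in\R^3,\ k\pi\le w\le(k+1)\pi,\ |y|^2=(-1)^k\sin w\bigr\}
\]
is a smooth three-sphere in \(M\), because the zeros of \(\sin w\) are simple. Two such spheres are disjoint unless their indices are consecutive. The only point of \(\Sigma_k\cap\Sigma_{k+1}\) is \((0,(k+1)\pi)\). There \(Z\) is a coordinate system on \(M\), and the tangent spaces \((\ii)^k\R^3\) and \((\ii)^{k+1}\R^3\) are transverse. Hence \(\Sigma_{3j}\cdot\Sigma_{3l+1}=\pm\delta_{jl}\), and the classes \([\Sigma_{3j}]\) are linearly independent over \(\QQ\).

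Finally, a compact complex manifold has a finite triangulation in which a given closed analytic subset is a subcomplex \cite{Loj}. The complement then has finite Betti numbers, so it cannot be \(M\).
\end{proof}

\end{document}
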